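\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}

\title[The 2D critical Dirac equation]{Sharp frequency ranges and uniqueness for the 2D critical Dirac equation with Kerr nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study localized stationary solutions of vorticity $S$ for the two-dimensional cubic Dirac equation with mass $m$ and Kerr nonlinearity. For $S\neq-1$ we prove that they exist if and only if the frequency satisfies $-m/(2S+1)<\omega<m$. For $S=-1$ the range is an interval $[\omega_*,m)$ with $\omega_*>0$. If $S\neq0,-1$, every number of nodes occurs at every admissible frequency. We also prove that the nodeless solution with $S=0$ is unique and radially nondegenerate in the whole spectral gap. The proofs use a shooting method and monotone quantities for the radial system.
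\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Near a conical crossing of two dispersion bands, waves in a honeycomb medium are described by a two-dimensional Dirac operator $\D$, and a perturbation that breaks parity adds a mass $m>0$ (see \cite{FW}). A basic model for such a medium with a focusing Kerr response, in optics or for Bose--Einstein condensates, is
\[
i\partial_t\Psi=(\D+m\sigma_3)\Psi-|\Psi|^2\Psi .
\]
Its standing waves $\Psi=e^{-i\omega t}\psi(x)$ are given by the solutions of
\begin{equation}\label{eq}
(\D+m\sigma_3-\omega)\psi=|\psi|^2\psi\qquad\text{on }\R^2 .
\end{equation}
We call \emph{bound state of vorticity} $S\in\Z$ a nonzero, smooth, square integrable solution which in polar coordinates has the form
\begin{equation}\label{ansatz}
\psi(r,\vartheta)=\begin{pmatrix}v(r)e^{iS\vartheta}\\ iu(r)e^{i(S+1)\vartheta}\end{pmatrix},\qquad u,v\ \text{real}.
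\end{equation}
Its \emph{nodes} are the zeros of $v$ in $(0,\infty)$.

Borrelli \cite{B17} proved that a nodeless bound state with $S=0$ exists when $0<\omega<m$. Our first result describes the admissible frequencies for every vorticity.

\begin{thm}\label{main}
Let $m>0$, $\omega\in\R$ and $S\in\Z$.
\begin{enumerate}
\item For $S\neq-1$, a bound state of vorticity $S$ exists if and only if
\[
-\frac{m}{2S+1}<\omega<m .
\]
There is $\omega_*\in(0,m)$, with $\omega_*/m$ independent of $m$, such that a bound state of vorticity $-1$ exists if and only if $\omega_*\le\omega<m$.
\item If $S\notin\{0,-1\}$ and $\omega$ is in the above range, then for every $k\ge0$ there is a bound state of vorticity $S$ with exactly $k$ nodes.
\item If $S\in\{0,-1\}$ and $\omega$ is in the above range, the numbers of nodes that occur form a finite set $\{0,\dots,k_S(\omega)\}$. Moreover $k_S(\omega)\to\infty$ as $\omega\to m$, and $k_0(\omega)=0$ for $\omega\le-m/3$.
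\end{enumerate}
Every bound state satisfies $|x|^{-1}\log|\psi(x)|\to-\sqrt{m^2-\omega^2}$ as $|x|\to\infty$.
\end{thm}

The second result is an analogue for \eqref{eq} of Kwong's uniqueness theorem \cite{Kw}.

\begin{thm}\label{unique}
For every $\omega\in(-m,m)$ the nodeless bound state of vorticity $0$ is unique up to sign. It is radially nondegenerate: the linearization at it of the radial system \eqref{radial} below has no nonzero solution bounded on $(0,\infty)$.
\end{thm}

In particular, counting all vorticities together and up to sign, \eqref{eq} has exactly one bound state if $-m<\omega\le-m/3$, infinitely many if $-m/3<\omega<m$, and none otherwise.

\begin{remark}
On numerical grounds it was suggested in \cite{B17} that there are no nodal solutions with $S=0$. By Theorem \ref{main}(3) this is false for $\omega$ close to $m$, although it is true for $\omega\le-m/3$.
\end{remark}

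\begin{remark}\label{correction}
The main theorem of \cite{B21} asserts that a bound state exists for every $S\ne0$ and every $\omega\in(-m,m)$. Theorem \ref{main}(1) shows that this statement has to be restricted to the ranges given there. For $S\geq1$ the obstruction is the single identity \eqref{Kdot}.
\end{remark}

\begin{remark}
We do not compute $\omega_*$, and we do not prove uniqueness for $S\neq0$. Our results concern solutions of the form \eqref{ansatz}. Whether the optimizers found in \cite{DGPV} have this form, a question raised there, is not settled here.
\end{remark}

\section{Preliminaries}

We use the standard representation
\[
\D=-i(\sigma_1\partial_1+\sigma_2\partial_2),\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The spectrum of $\D+m\sigma_3$ is $\R\setminus(-m,m)$. The cubic term is critical for the embedding of $H^{1/2}(\R^2)$ into $L^4(\R^2)$, so solutions may concentrate at the origin. The limiting profiles, or \emph{bubbles}, solve $\D\varphi=|\varphi|^2\varphi$. Those of the form \eqref{ansatz} are explicit \cite{BF}. For $S\ne0,-1$ they are square integrable, and a computation with Beta integrals gives
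\[
\int\langle(m\sigma_3-\omega)\varphi,\varphi\rangle=-\Big(\omega+\frac m{2S+1}\Big)\int|\varphi|^2 .
\]
So, to first order, the lower order terms push the action below that of the bubble exactly when $\omega>-m/(2S+1)$. This explains the threshold in Theorem \ref{main}, but it is not used in the proofs.

Let us recall what was known after \cite{B17}. Other cubic nonlinearities were considered in \cite{B18}. Borrelli and Carlone \cite{BC} obtained a branch with $S=0$ bifurcating from $\omega=m$. Vortices were studied variationally in \cite{B21} (see Remark \ref{correction}). Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV} obtained localized solutions for frequencies throughout the gap, as optimizers of a Keller inequality, without information on their symmetry. The uniqueness results for Dirac solitary waves in dimension at least two that we know of are perturbative and concern the nonrelativistic regime, see e.g.\ \cite{Gu}.

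Shooting methods for Dirac equations go back to \cite{CV,BCDM}. Section \ref{shooting} follows the scheme of \cite{LR,B17}, with a different Lyapunov function. Deriving uniqueness from the behavior of the linearized solution is the strategy of Coffman and Kwong \cite{Co,Kw}. The function $\Xi$ of Section \ref{uniq} is modeled on a comparison function of Shioji and Watanabe \cite{SW} for scalar equations.

Writing $\psi(x)=\sqrt m\,\tilde\psi(mx)$, we may assume from now on that $m=1$. We set
\[
a=1-\omega,\qquad b=1+\omega,\qquad \tau=S+\tfrac12,\qquad \eta=\frac1{2S+1},
\]
and, for $|\omega|<1$, $\kappa=\sqrt{1-\omega^2}$ and $\theta_\infty=\arccos\omega$.

\section{Existence by shooting method}

With $\rho=u^2+v^2$, the ansatz \eqref{ansatz} turns \eqref{eq} into
\begin{equation}\label{radial}
u'+\frac{S+1}ru=(\rho-a)v,\qquad v'-\frac Srv=-(\rho+b)u .
\end{equation}
The cubic terms cancel in $\rho'$. Hence all solutions extend to $(0,\infty)$, and nonzero ones have $\rho>0$. We write $t=\log r$, and a dot denotes $d/dt=r\,d/dr$.

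\begin{lemma}\label{regular}
For each $\lambda\in\R$ there is a unique solution such that, as $r\to0$,
\[
r^{-S}(u,v)\to(0,\lambda)\ \text{ if }S\ge0,\qquad r^{S+1}(u,v)\to(-\lambda,0)\ \text{ if }S<0 .
\]
The quotient $(u,v)/\lambda$ depends smoothly on $(\lambda,a,b)$, and at $\lambda=0$ it solves the linear system obtained by deleting $\rho$. Every solution with $\int_0^1\rho\,dr<\infty$ belongs to this family.
\end{lemma}

\begin{proof}
For $S\ge0$, the pair $(U,V)=r^{-S}(u,v)$ has to solve
\[
U(r)=r^{-2S-1}\int_0^r\sigma^{2S+1}(\rho-a)V\,d\sigma,\qquad V(r)=\lambda-\int_0^r(\rho+b)U\,d\sigma ,
\]
and the contraction principle applies. The substitution $(u,v,S,a,b)\mapsto(v,-u,-S-1,-b,-a)$ gives the case $S<0$.

If $\int_0^1\rho\,dr<\infty$, then $\sqrt r(u,v)$ solves a linear system in $t$ whose matrix is $\operatorname{diag}(-\tau,\tau)$ plus a term integrable at $-\infty$. By Levinson's theorem \cite[Ch.~3, Thm.~8.1]{CL}, such a system has two solutions $r^{-\tau}((1,0)+o(1))$ and $r^{\tau}((0,1)+o(1))$. Integrability excludes the unbounded one.
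\end{proof}

We call these solutions \emph{regular}, and by oddness we take $\lambda>0$. By elliptic regularity, the bound states are the regular solutions with $\int_0^\infty\rho\,r\,dr<\infty$.

We introduce Pr\"ufer variables and some abbreviations:
\[
(v,u)=\sqrt\rho\,\big(\cos\tfrac\theta2,\sin\tfrac\theta2\big),\quad P=r\rho,\quad s=\sin\theta,\quad c=\cos\theta,\quad N=\tau s+rc .
\]
A regular solution has $P(0)=0$, and $\theta(0)=0$ if $S\geq0$, $\theta(0)=-\pi$ if $S<0$. For $\lambda=0$ we let $P=0$ and let $\theta$ be the angle of the linear solution. System \eqref{radial} becomes
\begin{equation}\label{polar}
\dot\theta=2(P+\omega r-N),\qquad \dot P=2P(\tau c-rs).
\end{equation}
Its Hamiltonian $E=P^2+2P(\omega r-N)$ satisfies
\begin{equation}\label{Edot}
\dot E=2rP(\omega-c),\qquad \dot\theta=P+\frac EP ,
\end{equation}
and we also have
\begin{equation}\label{Ps}
\ddt(Ps)=2P^2c+2rP(\omega c-1).
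\end{equation}
For a regular solution with $|\omega|\le1$, \eqref{Edot} gives $|E|\le4R\sup_{(0,R]}P$ on $(0,R]$. Since $E\ge P^2-C_RP$ there, we obtain
\begin{equation}\label{bound}
\sup_{(0,R]}P\le C_R\quad\text{with $C_R$ independent of $\lambda$ and $\omega$.}
\end{equation}

Let $\omega>-1$. The nodes are the points where $\theta$ is an odd multiple of $\pi$, and there $\dot\theta=2(P+br)>0$. So these values are only crossed upwards, and a regular solution has $\theta>-\pi$. We denote by $n(\lambda)$ its number of nodes.

It will be useful to rotate the frame. Let
\[
M=\sqrt{r^2+\tau^2},\qquad q=\frac rM,\qquad \chi=\theta-\arcsin\frac\tau M,\qquad w=q\big(\omega+\eta(1-q^2)\big).
\]
Then $N=M\cos\chi$, $\dot M=q^2M$, $\dot q=q(1-q^2)$, and regular solutions have $\chi(0)=-\pi/2$. System \eqref{polar} reads
\begin{equation}\label{rot}
\dot\chi=2P+2M(w-\cos\chi),\qquad \dot P=-2MP\sin\chi .
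\end{equation}
Therefore $K=\frac{P^2}{2M}+P(w-\cos\chi)$ satisfies
\begin{equation}\label{Kdot}
\dot K=P\Big(\dot w-\frac{q^2P}{2M}\Big),\qquad \dot w=q(1-q^2)(\omega+\eta-3\eta q^2).
\end{equation}

Finally, for $S=0$ we use the energy of \cite{B17}, $H=\frac14\rho^2+\frac12(bu^2-av^2)$. It satisfies
\begin{equation}\label{H}
H'=-\frac{(\rho+b)u^2}r,\qquad 4r^2H=E+Ps=P\big(P+2r(\omega-c)\big).
\end{equation}

\subsection{The shooting method}\label{shooting}
Let $|\omega|<1$ and put $G=(E+\frac12Ps)/r$. By \eqref{Edot} and \eqref{Ps},
\[
r^2G'=-P^2(1-c)-rP(1-\omega c)+(2\tau-\tfrac12)Ps .
\]
Let $\gamma=(1-|\omega|)/2$. We fix $R$, locally uniformly in $\omega$, so large that
\begin{equation}\label{G}
G'\le-\gamma\rho\quad\text{for }r\ge R,\qquad\text{and}\qquad |\tau|/R\le\cos(\theta_\infty/2)-\omega .
\end{equation}

\begin{definition}
A solution is \emph{trapped} if $G(r)<0$ for some $r\ge R$. We let $A$ be the set of $\lambda>0$ giving a trapped solution without nodes, $I_k$ the set of those giving a bound state with $k$ nodes, and $B_k=\{\lambda>0:n(\lambda)>k\}$.
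\end{definition}

At a node $G>0$, so a solution has no nodes after it becomes trapped. Hence the trapped parameters form an open set on which $n$ is locally constant. The condition $\lambda\in B_k$ is open in $(\lambda,\omega)$.

\begin{lemma}\label{decay}
For a nonzero regular solution the following are equivalent: it is not trapped; $\int^\infty\rho\,dr<\infty$; it is a bound state. In this case $\rho'/\rho\to-2\kappa$ and $\theta\to\theta_\infty+2\pi n(\lambda)$ as $r\to\infty$, and $H>0$ if $S=0$.
\end{lemma}

\begin{proof}
If the solution is not trapped, then $\int^\infty\rho\,dr<\infty$ by \eqref{G}. Assume this integrability. Since $|\rho'|\le C\rho$ for $r\ge1$, we get $\rho\to0$, so
\[
\theta'=2(\omega-c)+o(1),\qquad \rho'/\rho=-2s+o(1).
\]
Outside any fixed neighborhood of the zeros of $\omega-\cos\theta$, the angle eventually moves in a definite direction with speed bounded below. Thus it converges to one of these zeros. As $\rho\to0$, the limit has positive sine. This gives the asymptotics, so the solution is a bound state.

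A bound state therefore decays exponentially. Then $G\to0$, and it is not trapped by \eqref{G}. For $S=0$, $H$ decreases to $0$, strictly for large $r$.
\end{proof}

\begin{lemma}\label{core}
The set $A$ contains all small $\lambda>0$. If $B_k\ne\emptyset$, then $\inf B_k\in I_k$.
\end{lemma}

\begin{proof}
In the regular linear solution, $v$ is a positive multiple of the regular modified Bessel function of order $|S|$ at $\kappa r$. It has no zeros and grows exponentially. Inequality \eqref{G} holds for this solution with $G$ replaced by its quadratic part, which therefore becomes negative. The first claim follows by continuity.

Let $r_1<r_2$ be consecutive nodes in $[R,\infty)$. Between them $\theta$ crosses an interval $[2\pi j-\theta_\infty/2,2\pi j+\theta_\infty/2]$, on which $\theta'\le2\rho$ by \eqref{polar} and \eqref{G}. Hence
\begin{equation}\label{cost}
G(r_1)>G(r_1)-G(r_2)\ge\gamma\theta_\infty/2 .
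\end{equation}
If $\lambda_0\in I_j$, choose $r_0\ge R$ beyond its nodes with $G(r_0)<\gamma\theta_\infty/2$. By continuity and \eqref{cost}, $n(\lambda)\le j+1$ for $\lambda$ near $\lambda_0$.

Now $\lambda_0=\inf B_k$ is positive, lies outside $B_k$, and is not trapped. So $\lambda_0\in I_j$ with $j\le k$. Since it is a limit of points of $B_k$, we have $j=k$.
\end{proof}

It remains to decide which sets $B_k$ are nonempty.

\begin{lemma}\label{edge}
For every $S$ and $k$, $B_k\neq\emptyset$ if $\omega<1$ is close enough to $1$.
\end{lemma}

\begin{proof}
Take $\omega=\lambda=1$. By \eqref{Edot}, $E$ is nondecreasing and $\dot\theta\geq P>0$. Hence $E>0$ and $\dot\theta\ge2\sqrt E$, so $\theta\to\infty$. The first $k+1$ nodes persist for nearby $\omega$.
\end{proof}

\subsection{Large initial data}\label{large}
In this subsection $|\omega|<1$, and constants may depend on $S$ and $\omega$ but not on $\lambda$.

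Suppose that $\omega+\eta>0$. By \eqref{bound} and \eqref{Kdot} there is $\bar r\in(0,1)$ such that $|w|\le\frac15$ and $\dot K\asymp rP$ on $(0,\bar r]$. On this interval
\begin{equation}\label{up}
0<K\lesssim P,\qquad \dot\chi=P+\frac{2MK}{P}>0,\qquad \dot\chi^2=4M^2(w-\cos\chi)^2+8MK .
\end{equation}
Let $r_j\le\bar r$ be the radius where $\chi=2\pi j$, if there is one. From $K(r_j)>0$ we get $P(r_j)\ge\frac45$. Since $|\dot P|\lesssim P$, it follows that $K(r_j)\gtrsim\int_{r_j/2}^{r_j}P\,dr\gtrsim r_j$. Thus
\begin{equation}\label{floor}
r_j\lesssim P\lesssim1\qquad\text{on }[r_j,\bar r].
\end{equation}

\begin{lemma}\label{tower}
Let $S\neq-1$ and $-\eta<\omega<1$. If $S\neq0$, then $n(\lambda)\to\infty$ as $\lambda\to\infty$. If $S=0$, then $n(\lambda)\ge1$ for large $\lambda$.
\end{lemma}

\begin{proof}
Let $\delta=\lambda^{-1/|\tau|}$. The pair $\sqrt\delta\,(u,v)(\delta r)$ is the regular solution with parameters $(1,\delta a,\delta b)$. As $\lambda\to\infty$ it converges to the one with $a=b=0$. For the latter, $P^2-2\tau Ps$ is conserved and vanishes, so $\dot\theta=P=2\tau s$, and $\theta$ increases by $\pi$. Hence $\chi(\delta r)$ converges to a function increasing from $-\pi/2$ to $\pi/2$. So $r_0$ exists for large $\lambda$ and tends to $0$.

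Let $S\neq0$, so that $M\ge\frac32$. Split $[2\pi j,2\pi(j+1)]$ into two intervals where $|\sin\chi|\ge\frac45$ and three where $|\cos\chi|\ge\frac35$. On each of the former, $\log P$ is monotone in $t$ with speed at least $\frac{12}5$. By \eqref{floor}, $\chi$ spends there a time at most $\frac5{12}\log(1/r_j)+C$. On the latter, $\dot\chi\ge\frac65$ by \eqref{up}. Thus, if $r_j$ is small enough, $r_{j+1}$ exists and
\[
\log\frac{r_{j+1}}{r_j}\le\frac56\log\frac1{r_j}+C,\qquad\text{that is,}\qquad r_{j+1}\lesssim r_j^{1/6}.
\]
By induction, each $r_j$ exists for large $\lambda$ and tends to $0$. Then $n(\lambda)\ge j$.

Let $S=0$ and suppose that $\chi\le\pi$ on $[r_0,\bar r]$. By \eqref{up} and $|w|\lesssim r$, the integral $\int|\cos\chi|\,dt$ over this interval is bounded. Since $0\le\chi\le\pi$ and $1\le2M\le1+2r^2$,
\[
\Big|\ddt\log(rP)\Big|=|1-2M\sin\chi|\le|\cos\chi|+2r^2 .
\]
So $rP\asymp r_0$ on $[r_0,\bar r]$, and
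\[
r_0\log(\bar r/r_0)\lesssim K(\bar r)\lesssim P(\bar r)\lesssim r_0 .
\]
This is impossible for large $\lambda$. Hence $\theta>\chi>\pi$ somewhere.
\end{proof}

\begin{lemma}\label{finite}
If $S\in\{0,-1\}$ and $|\omega|<1$, then $n(\lambda)$ is bounded.
\end{lemma}

\begin{proof}
By \eqref{bound}, $G(R)$ is bounded, and so is $\dot\theta$ on $(0,R]$. In view of \eqref{cost}, it suffices to bound $\chi$ at one fixed radius.

If $S=-1$, then $\omega+\eta<0$. So $K<0$ and $\cos\chi>w>-1$ on a fixed interval near $0$, and there $|\chi|<\pi$.

If $S=0$, then $\omega+\eta>0$ and we may assume that $r_1$ exists. Let $r_*<r_1$ be the radius where $\chi=\pi$, and let $P_*=P(r_*)$. From $|\dot P|\le(1+2r^2)P$ we obtain $P(r)\lesssim P_*r_*/r$ for $r<r_*$. Likewise $1\lesssim P(r_1)\lesssim P_*/r_*$, so $r_*\lesssim P_*\lesssim1$. Therefore
\[
P_*\lesssim K(r_*)\lesssim\int_0^{r_*}\min\{1,P_*r_*/r\}\,dr\lesssim P_*r_*(1+|\log r_*|).
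\]
Thus $r_*\gtrsim1$, and $\chi(\bar r)$ is bounded.
\end{proof}

\section{Nonexistence}

\begin{lemma}\label{none}
There is no bound state of vorticity $S$ if $|\omega|\ge1$, or if $S\ne-1$ and $\omega\le-\eta$.
\end{lemma}

\begin{proof}
For a bound state $\int_0^\infty P\,dr<\infty$, so $rP\to0$ along a sequence $r\to\infty$. If $|\omega|\ge1$, then $E$ is monotone and must vanish identically. By \eqref{Edot}, $c\equiv\omega$ and $\dot\theta=P>0$, a contradiction.

Now let $|\omega|<1$ and $\omega\le-\eta$, so that $S\ne0$. If $S\ge1$, then $\dot K<0$ by \eqref{Kdot}. This is impossible, because $K$ vanishes at $0$ and at infinity.

If $S\le-2$, put $\epsilon=-\eta\in(0,\frac13]$, $\partial=\frac1{2M}\ddt$ and $D=\frac{q^2}{4M}$. Consider
\[
L=K+DP\sin\chi+(\partial D)P ,
\]
which also vanishes at both ends. By \eqref{rot} and \eqref{Kdot},
\[
\partial K=P\,\partial w-\frac{DP^2}M,\qquad \partial P=-P\sin\chi,\qquad \partial(P\sin\chi)=P\Big[\Big(\frac PM+w\Big)\cos\chi-1\Big].
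\]
Consequently
\[
\partial L=-\frac{DP^2}M(1-\cos\chi)+DP\Big[\frac{\partial w+\partial^2D}D+w\cos\chi-1\Big].
\]
We prove in the Appendix that
\begin{equation}\label{poly}
\frac{\partial w+\partial^2D}{D}+|w|<1\qquad\text{for }-1\le\omega\le\epsilon .
\end{equation}
So $L$ is strictly decreasing, again a contradiction.
\end{proof}

\begin{lemma}\label{none2}
There is no bound state with $S=-1$ and $\omega\le0$, and no bound state with nodes with $S=0$ and $\omega\le-\frac13$.
\end{lemma}

\begin{proof}
We may assume $\omega>-1$. By \eqref{polar} and \eqref{Edot}, the function $F=E+r(s-\omega\theta)$ satisfies
\begin{equation}\label{F}
F'=-2r(\omega-c)^2+s\big(1+2\tau(\omega-c)\big)-\omega\theta .
\end{equation}

Let $S=-1$ and $\omega\le0$. Then $F'\le s(1-\omega+c)-\omega\theta<0$ while $-\pi<\theta<0$. We claim that $E<0$ wherever $\theta=0$. If $\dot\theta\le0$ at such a point, this follows from \eqref{Edot}. Otherwise the point is the right end of a maximal interval on which $\theta<0$. The left end is either $r=0$ or a point where $\theta=0$ and $\dot\theta\le0$. So $F\le0$ at the left end, and $E=F<0$ at the right end.

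For a bound state, let $r_0$ be the last radius where $\theta=0$. For $r>r_0$, as long as $E<0$ we have $r(c-\omega)>s/2$. Hence $\theta$ stays in $(0,\pi)$, $c>\omega$, and $E$ decreases. This contradicts $E\to0$.

Let $S=0$ and $\omega\le-\frac13$. By \eqref{F},
\[
(F+2\pi\omega r)'\le s(1-c)+\omega(2\pi-\theta+s).
\]
The right side is negative for $-\pi<\theta<2\pi$. This is clear if $s\le0$. For $0<\theta<\pi$ it follows from $s(2-3c)\le s+\frac52<2\pi-\theta$. A bound state with nodes reaches $\theta=2\pi$, and at the first such radius $4r^2H=E=F+2\pi\omega r<0$. This contradicts Lemma \ref{decay}.
\end{proof}

\section{Uniqueness}\label{uniq}

We start with two facts about a nodeless bound state with $S\in\{0,-1\}$.

\begin{lemma}\label{escape}
Let $p$ be one of the parameters $\lambda,\omega$, and suppose that $\partial_p\theta$ is unbounded above as $r\to\infty$. Then every sufficiently small increase of $p$ gives a regular solution with a node. If $S=0$ and $p=\lambda$, every sufficiently small decrease gives a point of $A$.
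\end{lemma}

\begin{proof}
Eliminating $P$ from \eqref{polar} we find
\[
\ddot\theta=f(r,\theta,\omega):=4(\tau c-rs)(N-\omega r)+2r(\omega-c).
\]
The leading term of $f$ in $r$ is $4r^2s(\omega-c)$. Let $\theta_0$ be the angle of the bound state. There are $\eps,C_1>0$ such that, for all large $r$ and all nearby frequencies:
\begin{itemize}
\item $f_\theta>0$ and $|f_\omega|\le C_1f_\theta$ if $|\theta-\theta_\infty|\le\eps$;
\item $\dot\theta\ge1$ if $\theta_\infty+\eps\le\theta\le\pi$;
\item $|\theta_0-\theta_\infty|<\eps/2$.
\end{itemize}
By assumption there is an arbitrarily large $r_1$ at which $\partial_p\theta>C_1$ and $\partial_p\dot\theta>0$. Let $\theta_h$ correspond to the parameter $p+h$. For small $h>0$, the function $\theta_h-\theta_0-C_1h$ and its derivative are positive at $r_1$. It is convex in $t$ as long as it is positive and $\theta_h\le\theta_\infty+\eps$. So $\theta_h$ reaches $\theta_\infty+\eps$, and then $\pi$.

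If $S=0$, $p=\lambda$ and $h<0$, the same argument shows that $\theta_h$ reaches $\theta_\infty-\eps$, without having had a node. At the first such radius after $r_1$ we have $\dot\theta\le0$, so $P\le r(c-\omega)+\frac12$. For $r_1$ large, \eqref{H} gives $H<0$ there, hence from there on. So the solution has no node and is not a bound state.
\end{proof}

Next we linearize. Put
\[
z=P\,\partial_\lambda\theta,\qquad \xi=\partial_\lambda\log P,\qquad \ell=\dot P/P,\qquad W=\frac{NE}P+rs .
\]
From \eqref{polar} and \eqref{Edot},
\begin{equation}\label{lin}
\dot z=2P^2\xi,\qquad \dot\xi=-\frac{2Nz}P,\qquad \dot\ell=-2NP-2W .
\end{equation}
As $r\to0$ we have $\xi\to2/\lambda$ and $z\to0$, so $z>0$ near $0$. The function $\Xi=P^2\xi-\ell z$ vanishes at $0$, and \eqref{lin} gives
\begin{equation}\label{Xi}
\dot\Xi=2Wz,\qquad \ddt\Big(\frac z{P^2}\Big)=\frac{2\Xi}{P^2}.
\end{equation}
The key point is the sign of $W$.

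\begin{lemma}\label{key}
A nodeless bound state with $S=0$ has $W>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
\emph{Step 1: $0<\theta<\pi$ and $-Ps<E<0$.}
Since $H>0$, we have $v^2>2a$ at every zero of $u$, including $r=0$. So $u'>0$ there, and $u>0$ on $(0,\infty)$. Also $E>-Ps$ by \eqref{H}. Near $0$, $E<0$ by \eqref{Edot}. At a first zero of $E$ we would have $\theta\ge\theta_\infty$ and $\dot\theta>0$. By \eqref{Edot}, both $E$ and $\theta$ would increase from then on, contradicting $E\to0$.

\emph{Step 2: $\beta=\frac u{rv}=\frac1r\tan\frac\theta2$ is strictly decreasing.}
Let $d=r(c-\omega)$. Then $\dot\beta/\beta=Z/s$, where
\[
Z=\dot\theta-s=2(P-d-s)=\frac{2E}P+2d .
\]
Differentiating with \eqref{polar}, we find
\[
\dot Z=-cZ-2rs^2-2d(1-c+2rs).
\]
Near $r=0$ we have $c,d>0$, so $Z\ge0$ implies $\dot Z<0$. As $Z(0)=0$, this forces $Z<0$ near $0$. At any later zero of $Z$ we would have $d>0$, because $E<0$, and so $\dot Z<0$. This cannot happen at a first zero. Hence $Z<0$.

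\emph{Step 3: $E>-arP$ and $1/\beta<b/(2a)+r^2$.}
The function $J=E+arP$ vanishes at $0$ and at infinity, and
\[
\dot J=r^2Ps\,(b\beta-2a).
\]
By Step 2, $b\beta-2a$ must change sign exactly once, from positive to negative. Thus $J>0$ and $\beta(0)>2a/b$. Now $J>0$ gives $Z>-2r(1-c)$, that is, $(1/\beta)'<2r$.

\emph{Step 4.}
If $N\le0$, then $W>0$ because $E<0$. If $0<N\le r$, then $W>s(r-N)\ge0$ by Step 1. The remaining case $N>r$ is equivalent to $2r^2\beta<1$. In that case Step 3 gives $1/\beta<b/(2a)+1/(2\beta)$, so $\beta>a/b$. Using $E>-arP$ and $c\le\cos^2\frac\theta2$, we conclude that
\[
W>r(s-aN)=r\Big(\frac{bs}2-arc\Big)\ge r^2\cos^2\tfrac\theta2\,(b\beta-a)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Existence follows from Lemmas \ref{core} and \ref{tower}. Let $\lambda\in I_0$. By \eqref{Xi} and Lemma \ref{key}, the functions $\Xi$ and $z/P^2$ are positive and increasing on $(0,\infty)$. Since $|P'|\lesssim P$ for $r\geq1$, we have for $r\ge2$
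\[
z(r)\ge2\,\Xi(1)P(r)^2\int_{r-1}^r\frac{d\sigma}{\sigma P(\sigma)^2}\gtrsim\frac1r .
\]
Now $z=2r(v\,\partial_\lambda u-u\,\partial_\lambda v)$, so $\partial_\lambda(u,v)$ is unbounded. Every solution of the linearized system that is bounded near $0$ is a multiple of $\partial_\lambda(u,v)$. This proves nondegeneracy.

Moreover $\partial_\lambda\theta=z/P\to\infty$. By Lemma \ref{escape}, each point of $I_0$ has an interval of $A$ immediately to its left and an interval of $B_0$ immediately to its right. So $I_0=(0,\infty)\setminus(A\cup B_0)$ is closed and discrete. If it had two points, it would have two consecutive ones. The interval between them would be covered by the disjoint open sets $A$ and $B_0$ and would meet both, which is absurd.
\end{proof}

\section{The vorticity $S=-1$}

Let $\Omega$ be the set of frequencies that admit a bound state with $S=-1$. We know that $\emptyset\ne\Omega\subset(0,1)$, by Lemmas \ref{core}, \ref{edge}, \ref{none} and \ref{none2}. By Lemma \ref{core}, each $\omega\in\Omega$ admits a nodeless bound state. We will show that $\Omega$ is closed in $(-1,1)$ and open to the right.

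In this section $\tau=-\frac12$, and we put
\[
e=\frac E{rP}=\rho+2(\omega-c)+\frac sr .
\]
For every constant $\nu$,
\begin{equation}\label{nu}
\ddt(E-\nu rP)=rP\,\Gamma_\nu,\qquad \Gamma_\nu=2(\omega-c)-\nu(1-c-2rs).
\end{equation}
In particular, $E-2rP$ decreases for $r<a/2$. We call a nodeless bound state \emph{monotone} if $E>0$ on $(0,\infty)$. Then $\dot\theta>P$, and $\theta$ increases from $-\pi$ to $\theta_\infty$.

\begin{lemma}\label{back}
Every $\omega\in\Omega$ admits a monotone state. If it also admits a nodeless bound state that is not monotone, then $\omega$ is interior to $\Omega$. The set $\Omega$ is closed in $(-1,1)$.
\end{lemma}

\begin{proof}
We shoot from infinity. The decaying solution of the linear system is
\[
(u_\infty,v_\infty)=\big(\sqrt a\,\mathsf K_0(\kappa r),\sqrt b\,\mathsf K_1(\kappa r)\big),
\]
where $\mathsf K_j$ are the Macdonald functions. For it, $0<\theta<\theta_\infty$, and $s/r\to\infty$ as $r\to0$. Variation of constants and a contraction near infinity give, for each $\mu>0$, a unique solution of \eqref{radial} asymptotic to $\mu(u_\infty,v_\infty)$. After division by $\mu$ it depends continuously on $\omega$ and on $\mu\geq0$. Every nodeless bound state belongs to this family.

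Normalize $\theta(\infty)=\theta_\infty$. Since $\dot\theta>0$ when $\theta_\infty\le\theta\le\pi$, we have $\theta<\theta_\infty$ everywhere. So $E>0$ for large $r$, by \eqref{Edot}. Let $(r_0,\infty)$ be the maximal interval on which $E>0$ and $\theta>-\pi$. There $\dot\theta>P$, and exactly one of the following holds:
\begin{enumerate}
\item[(a)] $r_0>0$ and $\theta(r_0)=-\pi$, in which case $E(r_0)>0$ and $\dot\theta(r_0)>0$;
\item[(b)] $r_0>0$ and $E(r_0)=0$, in which case $\theta(r_0)<-\theta_\infty$ and $\dot E(r_0)>0$, by \eqref{Edot};
\item[(c)] $r_0=0$, in which case $\int\rho\,dr=\int P\,dt\le2\pi$, and the solution is a monotone state by Lemma \ref{regular}.
\end{enumerate}
By transversality, (a) and (b) are open conditions in $(\mu,\omega)$.

For small $\mu$ there is $r_1<a/2$ such that $0<\theta<\theta_\infty$ on $[r_1,\infty)$ and $e(r_1)>2$. Then $E\ge(E-2rP)(r_1)>0$ on $(0,r_1]$, so (a) holds. By connectedness, (c) occurs for some $\mu$ whenever (b) does. A nodeless bound state that is not monotone is of type (b). This proves the first two claims.

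Let $\omega_j\in\Omega$ tend to $\omega<1$, and take monotone states. By \eqref{bound} we may assume that $(u_j,v_j)(1)$ converges. If the limit is nonzero, it gives a solution with $\int_0^\infty\rho\,dr\le2\pi$. This is a bound state by Lemmas \ref{regular} and \ref{decay}.

If the limit is zero, a subsequence of $(u_j,v_j)/\sqrt{\rho_j(1)}$ converges to a nonzero linear solution. Since $G_j\ge0$ on $[R,\infty)$, \eqref{G} shows that the limit is a multiple of $(u_\infty,v_\infty)$. But regular solutions have $e\le2$, and hence $s/r\le4$, for $r<a/2$. This contradicts $s/r\to\infty$.
\end{proof}

\begin{lemma}\label{sign}
For a monotone state with $0<\omega<1$, let $e_0>0$ be the value of $e$ at the radius where $\theta=0$. Then $(e_0-e)s+e_0eN\ge0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
While $\theta<0$, the function $y=-v/u$ is positive and increasing, and
\[
\Gamma_\nu=(1-c)\big[b-ay^2-\nu(1+2ry)\big].
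\]
Taking $\nu=b$ in \eqref{nu} gives $e<b<2$ for $\theta\le0$. Now take $\nu=e_0$. The function $E-e_0rP$ vanishes at $r=0$, at $\theta=0$ and at infinity. For $\theta<0$ the bracket above is decreasing, so $e\ge e_0$. For $0<\theta<\theta_\infty<\pi/2$, the function $\Gamma_{e_0}=2\omega-e_0-(2-e_0)c+2e_0rs$ is increasing, so $e\le e_0$. Thus $(e_0-e)s\ge0$, which proves the lemma where $N\ge0$.

We claim that $e_0\le2\omega$. Note that $2N=P+r(2\omega-e)$. If the claim fails, then $P>2N$ for $\theta\le0$. By \eqref{nu} and \eqref{polar},
\[
(E-2\omega rP+ars)'=as(1+c)+2arc(\omega-c)+4\omega rPs .
\]
For $\theta<0$, only the middle term can be positive, and only if $0<c<\omega$. In that case $P>2N>|s|$ and $s^2>a$, so the last term dominates it. Hence $E<2\omega rP$ at $\theta=0$, a contradiction.

Finally, suppose that $N<0$ at some radius. Then $r(e-2\omega)>2|N|$, so $e>e_0$ and $\theta<0$. By \eqref{radial}, $(ry)'\ge r(b-ay^2)$. Since $y$ increases, integration gives $2y\ge r(b-ay^2)$, that is, $|s|\ge r(\omega-c)$. As $N<0$ means $-rc>|s|/2$, we get $|s|>2\omega r$. Therefore
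\[
(e_0-e)s\ge2\omega r(e-2\omega)>4\omega|N|\ge e_0e|N| .\qedhere
\]
\end{proof}

\begin{lemma}\label{right}
If $\omega\in\Omega$, then $[\omega,\omega+\eps)\subset\Omega$ for some $\eps>0$.
\end{lemma}

\begin{proof}
Let $\lambda_*=\sup\{\lambda:(0,\lambda)\subset A\}$. It is finite and belongs to $I_0$, since $A$ and $B_0$ are open and disjoint. By Lemma \ref{back} we may assume that the corresponding bound state is monotone.

\emph{Step 1: $z>0$ at $\lambda_*$.}
Let $\Lambda$ be the set of $\lambda\in[0,\lambda_*)$ such that $\theta_\lambda<\theta_{\lambda_*}$ on $(0,\infty)$. This inequality holds near $r=0$, locally uniformly in $\lambda\in[0,\lambda_*)$, because $\theta_\lambda=-\pi+(\lambda^2+b)r+o(r)$.

It also holds near infinity, locally uniformly. To see this, write $G=\rho(P+g)$ with $g(r,\theta)=2r(\omega-c)+\frac32s$. For large $r$ we have $g(r,\theta_\lambda)<0$ and $\theta_\lambda<\pi$. This follows from $\lambda\in A$, and for $\lambda$ near $0$ from the proof of Lemma \ref{core}. For the bound state, $G\ge\gamma\int_r^\infty\rho\gtrsim\rho$, so $g(r,\theta_{\lambda_*})>0$ for large $r$. As $g$ increases in $\theta$ near $\theta_\infty$ and is positive on $[\theta_\infty,\pi]$, it is positive on $[\theta_{\lambda_*}(r),\pi]$. The claim follows.

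Thus $\Lambda$ is open in $[0,\lambda_*)$. It is closed, because at a tangency of two angles the values of $P$ also agree, by \eqref{polar}. It contains $0$, because at a first contact we would have $\dot\theta_{\lambda_*}>\dot\theta_0$. So $\Lambda=[0,\lambda_*)$ and $z\ge0$. By \eqref{lin}, $z$ has no double zero, so $z>0$.

If $z/P$ is unbounded, Lemma \ref{escape} gives $B_0\ne\emptyset$. This persists for nearby frequencies, and Lemma \ref{core} concludes the proof. So we assume that $z/P$ is bounded. Then \eqref{lin} gives in turn that $\xi=O(r)$, that $z=O(P^2)$, and that $\xi$ is bounded. This justifies the integrations below.

\emph{Step 2: $Q:=\int rP\xi\,dt<0$.}
By \eqref{Edot} and \eqref{Ps},
\[
\ddt(Ps+\omega E)=2P^2c-2\kappa^2rP .
\]
We differentiate in $\lambda$ and integrate over $t\in\R$. Using \eqref{lin} and \eqref{Edot},
\[
\kappa^2Q=\int(\dot zc-Psz)\,dt=\int zs(\dot\theta-P)\,dt=\int z\,r\,s\,e\,dt .
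\]
By \eqref{Xi}, $0=\int Wz\,dt=\int zr(Ne+s)\,dt$. Subtracting $e_0$ times this identity,
\[
\kappa^2Q=-\int zr\big[(e_0-e)s+e_0eN\big]\,dt .
\]
The bracket is nonnegative by Lemma \ref{sign}, and it is positive where $\theta=0$. So $Q<0$.

\emph{Step 3.}
Let $\hat z=P\partial_\omega\theta$ and $\hat\xi=\partial_\omega\log P$. They solve
\[
\ddt\hat z=2P^2\hat\xi+2rP,\qquad \ddt\hat\xi=-\frac{2N\hat z}P .
\]
Hence $z\hat\xi-\hat z\xi$ vanishes at $0$ and has derivative $-2rP\xi$, so it tends to $-2Q>0$. Since $\xi$ is bounded, there is $\delta>0$ such that for large $r$
\[
\ddt\Big(\frac{\hat z}z\Big)=\frac{2P^2(z\hat\xi-\hat z\xi)+2rPz}{z^2}\ge-\delta\,\frac{2P^2\xi}{z^2}=\delta\ddt\Big(\frac1z\Big).
\]
Thus $\hat z\ge\delta-Cz$, and $\partial_\omega\theta\to\infty$. By Lemma \ref{escape}, $\lambda_*\in B_0$ for all slightly larger frequencies. These belong to $\Omega$ by Lemma \ref{core}.
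\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $S\ne-1$, part (1) follows from Lemmas \ref{core}, \ref{tower} and \ref{none}, and so does part (2). For $S=-1$, Lemmas \ref{back} and \ref{right} give $\Omega=[\omega_*,1)$ with $\omega_*=\min\Omega>0$. Since $I_k\subset B_j$ for $j<k$, Lemma \ref{core} shows that the node numbers that occur form an initial segment. The rest of part (3) follows from Lemmas \ref{edge}, \ref{finite} and \ref{none2}. The decay rate is given by Lemma \ref{decay}.
\end{proof}

\section*{Appendix}

We prove \eqref{poly}. We have $\dot D=(2-3q^2)D$ and $1/(4M^2)=\epsilon^2(1-q^2)$. It follows that
\[
\frac{\partial^2D}D=\epsilon^2(1-q^2)\,p(q),\qquad p(q)=4-20q^2+18q^4 .
\]
By \eqref{Kdot}, the left side of \eqref{poly} equals
\[
\Phi=(1-q^2)\Big[\frac{2(\omega-\epsilon)}q+6\epsilon q+\epsilon^2p(q)\Big]+q\,|\omega-\epsilon+\epsilon q^2| ,
\]
where $0<q<1$ and $0<\epsilon\le\frac13$. This is convex in $\omega$, so it suffices to check the two endpoints.

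At $\omega=-1$, using $p\le4-2q^2$ and $q<1$,
\[
\Phi\le q+(1-q^2)\big[7\epsilon q-2(1+\epsilon)+\epsilon^2(4-2q^2)\big].
\]
The bracket increases with $q$, and at $q=1$ it equals $2\epsilon^2+5\epsilon-2\le-\frac19$. So $\Phi<1$.

At $\omega=\epsilon$ we have $\Phi=\epsilon X+\epsilon^2Y$, with $X=6q-5q^3$ and $Y=(1-q^2)p$. The function $X$ increases up to $q^2=\frac25$, where it attains its maximum $4\sqrt{2/5}$. The function $p$ decreases for $q^2\le\frac12$, and $p\le2$ for $q^2\ge\frac12$. This gives the upper bounds
\[
\begin{array}{c|ccc}
 & 0<q\le\frac14 & \frac14\le q\le\frac25 & \frac25\le q<1\\ \hline
X & 1.5 & 2.08 & 2.53\\
Y & 4 & 2.65 & 1.3
\end{array}
\]
In each column, three times the first entry plus the second is less than $9$. Since $\epsilon\le\frac13$, we get $\Phi<1$.

\end{document}
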